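# Gapped String Indexing in Linear Space and Truly Sublinear Query Time

Claude

*Autonomous unpublished manuscript*

## Abstract

In Gapped String Indexing we preprocess a text of length $n$ so that, given patterns $P_1,P_2$ and a range $[\alpha,\beta]$, we can find the occurrences of $P_1$ and $P_2$ whose distance lies in the range. For query time $\tilde O(n^\delta)$, the best known space is $\tilde O(\min\{n^{2-\delta/3},n^{3-2\delta}\})$. Thus truly sublinear query time has required polynomially superlinear space.

We give an index of $O(n)$ words with query time $\tilde O(n^{14/15})$, apart from terms for the patterns and the output. We also obtain space $\tilde O(n^{(5-3\delta)/2})$ with query time $\tilde O(n^\delta)$, a polynomial improvement for every $3/7<\delta<1$. Both indexes support reporting, and their queries are deterministic and always correct.

## 1. Introduction

A query consists of nonempty patterns $P_1,P_2$ and integers $0\le\alpha\le\beta<n$. Its answer is the set of pairs $(i,j)$ such that $P_1$ occurs in the text at position $i$, $P_2$ occurs at position $j$, and $j-i\in[\alpha,\beta]$. We write $\mathrm{occ}$ for the number of such pairs. An *existence* query asks only whether $\mathrm{occ}>0$.

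We use the word RAM with $\Theta(\log n)$-bit words. Space is the number of words in the stored index, and $\tilde O$ hides factors polylogarithmic in $n$.

### 1.1 Previous results

In this discussion we omit the additive term $|P_1|+|P_2|$ from query times.

Bille, Gørtz, Lewenstein, Pissis, Rotenberg and Steiner [1] gave the first indexes with truly subquadratic space and truly sublinear query time. For $0\le\delta\le1$ they obtain query time $\tilde O(n^\delta(\mathrm{occ}+1))$ with space

$$\tilde O\big(\min\{n^{2-\delta/3},\ n^{3-2\delta}\}\big). \tag{1}$$

The first bound uses 3SUM-Indexing [2, 3], which rests on Fiat–Naor function inversion [4]. Aronov, Cardinal, Dallant and Iacono [5] rederived it in a general framework. In linear space, the known solution scans the text in $O(n+\mathrm{occ})$ time [1].

Dinur and Golovnev [6] improved 3SUM-Indexing to space $\tilde O(n^{5/2-\delta})$ for query time $\tilde O(n^\delta)$. For gapped indexing this is never below (1). Dinur, Golovnev, Yan and Zhu [7, Lemma 5.4] improved the cost of reporting: with space $\tilde O(n^{2-\varepsilon})$, their query time is

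$$\tilde O\big(\min\{n^{3\varepsilon},n^{1/2+\varepsilon}\}+n^{2\varepsilon}\,\mathrm{occ}\big). \tag{2}$$

Two other recent advances leave these exponents unchanged. Prism tables [8] speed up function inversion by a logarithmic factor. The subquadratic 3SUM algorithm of [9] reduces the preprocessing time of 3SUM-Indexing, but its space $O(n^{1.965})$ and query time $O(n^{0.965})$ are dominated by [6]. To our knowledge, (1) and (2) are the state of the art.

### 1.2 New results

**Theorem 1 (linear space).** Gapped String Indexing has an index of $O(n)$ words with query time

$$\tilde O\big(|P_1|+|P_2|+n^{14/15}+n^{9/10}\sqrt{\mathrm{occ}}+\mathrm{occ}\big).$$

More generally, for every $2/3\le\delta\le14/15$ there is an index of $O(n^{(18-15\delta)/4})$ words with query time

$$\tilde O\big(|P_1|+|P_2|+n^{\delta}+n^{(3\delta-1)/2}\sqrt{\mathrm{occ}}+\mathrm{occ}\big).$$

**Theorem 2 (general trade-off).** For every $1/3\le\delta\le1$ there is an index of $\tilde O(n^{(5-3\delta)/2})$ words with query time

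$$\tilde O\big(|P_1|+|P_2|+n^{\delta}+\min\{n^{\delta}\,\mathrm{occ}^{2/3},\ n^{3\delta-1}\,\mathrm{occ}\}+\mathrm{occ}\big).$$

In both theorems, existence queries take $\tilde O(|P_1|+|P_2|+n^\delta)$ time. Queries are deterministic and always correct, and the space and query bounds hold in the worst case. Preprocessing takes expected polynomial time.

Both query times are at most the $\tilde O(n^\delta(\mathrm{occ}+1))$ of [1], so the space exponents can be compared directly.

| Query exponent $\delta$ | 3/7 | 1/2 | 3/5 | 2/3 | 4/5 | 8/9 | 14/15 |
|---|---|---|---|---|---|---|---|
| Previous space exponent | 13/7 | 11/6 | 9/5 | 5/3 | 7/5 | 11/9 | 17/15 |
| New space exponent | 13/7 | **7/4** | **8/5** | **3/2** | **13/10** | **7/6** | **1** |

Theorem 2 improves (1) polynomially for every $3/7<\delta<1$. Theorem 1 is better still for $\delta>8/9$.

To compare with (2), write the space in Theorem 2 as $\tilde O(n^{2-\varepsilon})$. Its query time becomes

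$$\tilde O\big(n^{(1+2\varepsilon)/3}+\min\{n^{(1+2\varepsilon)/3}\,\mathrm{occ}^{2/3},\ n^{2\varepsilon}\,\mathrm{occ}\}+\mathrm{occ}\big).$$

The output-dependent part is never worse than in (2), and the first term is polynomially smaller for all $\varepsilon>1/7$. For every $0<\varepsilon<1$, the bound also beats both (2) and scanning when $n^{1-4\varepsilon}\ll\mathrm{occ}\ll n^{1-\varepsilon}$.

We do not improve existence queries for $\delta\le3/7$, and we have not optimized preprocessing.

### 1.3 Ideas and credit

As in [1], the problem reduces to listing the *witnesses* $x\in A$ with $x+d\in B$, for sets $A,B$ derived from the suffix array. We find witnesses by function inversion, using the following known ideas.

- Inversion by chains is due to Hellman [10] and Fiat and Naor [4]. We use Oechslin's rainbow tables [11], with an analysis in the style of [7, 8].
- Images with many preimages can be identified at query time instead of being stored. This is due to Golovnev, Guo, Peters and Stephens-Davidowitz [12].
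- Dinur and Golovnev [6] combined that idea with a decomposition into many small functions.

The FFT and function inversion have also been used together for the different problem of preprocessed 3SUM [13, 14].

For Theorem 2, the new step is a decomposition into functions whose *values are names of sets*. When the sets are large there are few names, so little of the domain survives the removal of popular values.

For Theorem 1, the new step is to run inversion on the witness pairs $(x,d)$ of the shifts $d$ that have few witnesses. These pairs form a sparse subset of an $n\times n$ grid, too large to store and too sparse to sample directly. An FFT searches an $L\times L$ subgrid in $\tilde O(L)$ time. Lemma 7 turns such searches into random access to all the pairs, however they are clustered.

## 2. Reduction to elementary queries

Write $[N]=\{0,\dots,N-1\}$. Logarithms are binary. By padding the text with a new symbol, we assume that $n$ is a sufficiently large power of two.

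"With high probability" means with probability $1-n^{-c}$, where $c$ can be made any constant by increasing a constant $C$ in the construction. Every property we require of a random choice can be checked in polynomial time, and preprocessing redraws the choice until it holds.

The reduction in this section is essentially that of [1]. We include it because we need it to use only $O(n)$ space.

Store the text and its suffix array $\mathrm{SA}$. The occurrences of a pattern $P$ form an interval of $\mathrm{SA}$, which can be found in $\tilde O(|P|)$ time [15]. Store the points $(r,\mathrm{SA}[r])$ in an $O(n)$-word range-searching structure [16]. It tests a rectangle for emptiness in $\tilde O(1)$ time and reports its $k$ points in $\tilde O(1+k)$ time.

A *canonical interval* is an interval $[am,(a+1)m)\subseteq[n]$ with $a$ an integer and $m$ a power of two. A *scale* is a power of two $g\le n$. For a canonical interval $I$ and a scale $g$, put

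$$A_{I,g}=\{\lfloor \mathrm{SA}[r]/g\rfloor : r\in I\}\subseteq[n].$$

Membership in $A_{I,g}$ is one emptiness query, so these sets need not be stored.

An *elementary query* $(I,J,g,d)$, with $I,J$ canonical and $d\in[n]$, asks for the witness set

$$W=\{x\in A_{I,g}:x+d\in A_{J,g}\}.$$

It can always be answered in $\tilde O(\min\{|I|,|J|\})$ time by *scanning* the shorter interval and testing membership in the other set.

**Lemma 3.** A gapped query reduces to $O(\log^3n)$ elementary queries, each with at most $\mathrm{occ}$ witnesses, plus $\tilde O(|P_1|+|P_2|+\mathrm{occ})$ time. The elementary queries are computed in $\tilde O(|P_1|+|P_2|)$ time, and $\mathrm{occ}>0$ if and only if one of them has a witness.

*Proof.* If $d=\lfloor j/g\rfloor-\lfloor i/g\rfloor$, then $|(j-i)-gd|\le g-1$. Let $G$ be the set of pairs $(g,d)$, with $g$ a scale and $d$ an integer, such that

$$[gd-(g-1),\,gd+(g-1)]\subseteq[\alpha,\beta]\quad\text{and}\quad\min\{gd-\alpha,\ \beta-gd\}\le5g.$$

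There are $O(1)$ such pairs per scale, and all have $d\in[n]$. We claim that

$$j-i\in[\alpha,\beta]\iff \lfloor j/g\rfloor-\lfloor i/g\rfloor=d\ \text{ for some }(g,d)\in G.$$

The direction $\Leftarrow$ follows from the first condition on $G$. For $\Rightarrow$, let $h\ge0$ be the distance from $j-i$ to the nearer endpoint of $[\alpha,\beta]$. Take the largest power of two $g$ with $2(g-1)\le h$, and put $d=\lfloor j/g\rfloor-\lfloor i/g\rfloor$. The first condition holds because $2(g-1)\le h$. The second holds because $h<4g$.

Split the suffix-array interval of each pattern into $O(\log n)$ canonical intervals. Ask $(I,J,g,d)$ for every piece $I$ of the first, every piece $J$ of the second, and every $(g,d)\in G$. A witness $x$ yields the product

$$\{\mathrm{SA}[r]:r\in I,\ \lfloor \mathrm{SA}[r]/g\rfloor=x\}\times\{\mathrm{SA}[r]:r\in J,\ \lfloor \mathrm{SA}[r]/g\rfloor=x+d\},$$

which we list by range reporting. By the claim, the union of all these products is exactly the answer.

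Within one elementary query the products are nonempty and disjoint. Hence it has at most $\mathrm{occ}$ witnesses, and each answer pair is produced $O(\log^3 n)$ times overall. Sorting removes duplicates. ∎

## 3. Two tools

The first tool distinguishes small sets from large ones using a fixed sample.

**Lemma 4 (sampling).** Let $\mathcal Z$ be a family of $n^{O(1)}$ subsets of $[N]$, where $N\le n^{O(1)}$, and let $\mu\ge1$. There are a set $\Sigma\subseteq[N]$ of size $\tilde O(1+N/\mu)$ and a threshold $\theta>0$ such that every $Z\in\mathcal Z$ satisfies

$$|Z\cap\Sigma|>\theta\ \Rightarrow\ |Z|>\mu,\qquad\quad |Z\cap\Sigma|\le\theta\ \Rightarrow\ |Z|<4\mu.$$

*Proof.* Sample each element independently with probability $\rho=\min\{1,C\log n/\mu\}$, and put $\theta=2\rho\mu$. The case $\rho=1$ is immediate.

Otherwise $\theta=2C\log n$. The mean of $|Z\cap\Sigma|$ is at most $\theta/2$ if $|Z|\le\mu$, and at least $2\theta$ if $|Z|\ge4\mu$. Chernoff bounds and a union bound give both implications, and the bound on $|\Sigma|$, with high probability. ∎

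The second tool lists all preimages under a partial function. For total functions ($M=D$ below) the bound is known; see [7] and the references there. We need the saving that arises when $M\ll D$.

**Lemma 5 (inversion).** Consider $n^{O(1)}$ functions $f:[D]\to[R]\cup\{\bot\}$, where $D,R\le n^{O(1)}$. Suppose that each function maps at most $M$ points into $[R]$, and that each $y\in[R]$ has at most $\lambda$ preimages under it, where $\lambda\ge 1$. For $s\ge1$, put

$$K=1+\min\{D,\ \lambda DM/s^2\}.$$

We can store $\tilde O(s)$ words per function, plus $\tilde O(K)$ shared words, so that for any of the functions $f$ and any $y\in[R]$, the set $f^{-1}(y)$ can be listed using $\tilde O(K)$ evaluations of $f$ and $\tilde O(K)$ further time.

*Proof.* Pad $D$ to a power of two with points mapped to $\bot$. If $s^2\le8\lambda M$, then $D=O(K)$ and we evaluate $f$ everywhere. So assume $s^2>8\lambda M$.

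Fix $f$, and let $V=f^{-1}([R])$ and $v=|V|\le M$. If $v\le s$, store $V$ with its values, sorted by value. Otherwise $M\ge v>s$, which implies $s>8\lambda$. Put

$$L=\lceil v/s\rceil,\qquad h=\lfloor v/(4\lambda L)\rfloor.$$

Then $L\le v$ and $L\le2v/s$. Hence $v/(4\lambda L)>1$, and

$$v/(8\lambda L)\le h\le s/(4\lambda).$$

*One table.* Let $\gamma_1,\dots,\gamma_{L-1}:[R]\to V$ be independent random functions, each with uniform and pairwise independent values. We implement them below. A *chain* starts at a uniform point $x_1\in V$ and continues by

$$x_{i+1}=\gamma_i(f(x_i)).$$

Its *label in column $i$* is $f(x_i)$. Generate $h$ chains with independent starting points. For each chain whose last label is shared with no other chain, store that label and the starting point in a dictionary.

To search the table for $y$, try each column $i$. Assume that $y$ is the label in column $i$, and compute the later labels. If the last one is in the dictionary, regenerate the stored chain and output its points of value $y$. This takes $O(L^2)$ steps in total and outputs only preimages of $y$.

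*Coverage.* Fix $x\in V$. Let $\mathcal E_a$ be the event that both of the following hold:

- chain $a$ contains $x$;
- no other chain contains $x$ or has the same label as chain $a$ in any column.

If $\mathcal E_a$ occurs, the search for $f(x)$ outputs $x$.

The points of chain $a$ are independent and uniform in $V$. It therefore contains $x$ with probability $1-(1-1/v)^L\ge L/(2v)$.

Condition on all points of chain $a$. This fixes one value of each $\gamma_i$ and leaves these functions mutually independent. Consider another chain. Until its label agrees with that of chain $a$ in some column, each new point is uniform in $V$, by pairwise independence. Such a point equals $x$, or has the label of chain $a$ in that column, with probability at most $2\lambda/v$. A union bound shows that the second requirement fails with probability at most $2\lambda Lh/v\le1/2$.

The events $\mathcal E_a$ are disjoint, so the table finds $x$ with probability at least

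$$hL/(4v)\ge1/(32\lambda).$$

With $\lceil C\lambda\log n\rceil$ independent tables, every $x\in V$ is found with high probability. Their dictionaries occupy $\tilde O(\lambda h)=\tilde O(s)$ words.

*Implementing $\gamma_i$.* Take independent uniformly random affine maps $\varphi_1,\varphi_2,\ldots$ over $\mathbb F_2$, from the bit strings representing $[R]$ to those representing $[D]$. Let $\gamma_i(y)$ be the first member of $V$ in the sequence $\varphi_1(y),\varphi_2(y),\ldots$. Membership in $V$ is tested by evaluating $f$.

For $y\ne y'$, the two sequences are independent and have independent uniform entries. Thus $\gamma_i$ has the required distribution. With high probability the first $O((D/v)\log n)$ maps suffice for every table, column and $y$, and we keep only those.

A query therefore takes

$$\tilde O(\lambda L^2D/v)=\tilde O(\lambda Dv/s^2)=\tilde O(K)$$

evaluations and time. The number of affine maps is also $\tilde O(K)$, and each occupies $\tilde O(1)$ words. All functions $f$ can take their maps from one shared pool of this size, since the final union bound over $f$ needs no independence between functions. ∎

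## 4. Proof of Theorem 2

Put $T=n^\delta$ and $X=\sqrt{T^3/n}$, so that $1\le X\le T$. We show that, in space $\tilde O(n^2/X)$, an elementary query with $w$ witnesses can be answered in time

$$\tilde O\big(T+\min\{Tw^{2/3},\ X^2w\}\big). \tag{3}$$

Since $n^2/X=n^{(5-3\delta)/2}$ and $X^2=n^{3\delta-1}$, the theorem then follows from Lemma 3.

In this section we allow $-n<d<n$. By exchanging the two sets and negating $d$, we may assume $|I|\le|J|$. If $|I|\le T$, we scan. It remains to handle each of the $O(\log^3n)$ choices of a scale $g$ and lengths $m=|I|$ and $m'=|J|$ with $T<m\le m'$. Fix one such choice.

**Overlaying the sets.** Let $B_0,\dots,B_{k-1}$ be the sets $A_{J,g}$ with $|J|=m'$. Then $k=n/m'\le n/m$ and $\sum_j|B_j|\le n$. Choose independent uniform shifts $\sigma_j\in\mathbb Z_{2n}$. For each $z\in\mathbb Z_{2n}$, store the list

$$\Lambda(z)=\{j: z\in B_j+\sigma_j \pmod{2n}\}.$$

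Each list length is a sum of independent indicators with total mean at most $1/2$. With high probability, every list has length at most $\ell=O(\log n)$.

Also store each set $A=A_{I,g}$ with $|I|=m$ as an array $x_0,\dots,x_{|A|-1}$. The lists and arrays take $\tilde O(n)$ words.

For each such $A$, each $e\in\mathbb Z_{2n}$ and each $j\in[k]$, define

$$Z_{A,e}(j)=\{a\in[|A|]: j\in\Lambda(x_a+e)\}\subseteq[m].$$

For a query on $A$, $B_j$ and $d$, take $e=(d+\sigma_j)\bmod 2n$. Since $|x+d-b|<2n$ for all $x,b\in[n]$, the congruence $x+d\equiv b\pmod{2n}$ is equivalent to equality. So $Z_{A,e}(j)$ is exactly the set of indices of the witnesses.

**Levels.** We build a structure for each *level* $\mu=2^i m/T$, where $0\le i\le\lceil\log T\rceil$.

Apply Lemma 4 to all the sets $Z_{A,e}(j)$, and store $\Sigma$ and $\theta$. For given $(A,e)$, call $j$ *flagged* if $|Z_{A,e}(j)\cap\Sigma|>\theta$. The flags are not stored. Reading the lists $\Lambda(x_a+e)$ for $a\in\Sigma\cap[|A|]$ gives all flagged $j$ in time $\tilde O(1+m/\mu)=\tilde O(T)$.

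Define $f_{A,e}:[m]\times[\ell]\to[k]\cup\{\bot\}$ as follows. It maps $(a,b)$ to entry $b$ of $\Lambda(x_a+e)$ if that entry exists and is unflagged, and to $\bot$ otherwise. Once the flags are known, an evaluation takes $\tilde O(1)$ time. The preimages of an unflagged $j$ correspond bijectively to $Z_{A,e}(j)$, and there are fewer than $4\mu$ of them.

Apply Lemma 5 to these functions with

$$D=m\ell,\qquad\lambda=4\mu,\qquad M=\min\{m\ell,\ 4\mu n/m\},\qquad s=m/X\ge1.$$

There are $(n/m)\cdot2n$ functions, so the space is $\tilde O(n^2/X)$. This absorbs the $\tilde O(n)$ shared words. Using $nX^2=T^3$, the inversion time is

$$\tilde O\big(1+\min\{m,\ \mu X^2,\ \mu^2T^3/m^2\}\big). \tag{4}$$

**Queries.** Compute the flags at increasing levels until $j$ is unflagged, and invert $f_{A,e}$ at that level. This happens by the last level, where $\mu\ge m$. Computing flags costs $\tilde O(T)$ in total.

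If we stop at the first level, then $\mu=m/T$ and (4) is $\tilde O(T)$. Otherwise $j$ was flagged at level $\mu/2$, so $\mu<2w$. Then $\mu X^2<2X^2w$, and

$$\min\{m,\ \mu^2T^3/m^2\}\le m^{2/3}\big(\mu^2T^3/m^2\big)^{1/3}=T\mu^{2/3}=O(Tw^{2/3}).$$

This proves (3). An existence query needs only the first level, because a flag certifies that a witness exists. ∎

## 5. Finding witnesses with sublinear advice

This section contains the main construction. Fix $A,B\subseteq[n]$, accessible through membership tests that take $\tilde O(1)$ time. For $d\in[n]$, write

$$W(d)=\{x\in A:x+d\in B\}.$$

**Proposition 6.** Let $\mu\ge1$ be an integer and $t\ge1$ a real number with $t^2\sqrt{n\mu}\le n$. There is a structure of $\tilde O(n\mu/t)$ words that, given $d\in[n]$, either lists $W(d)$ or correctly declares that $|W(d)|>\mu$. Its query time is

$$\tilde O\big(n/\mu+t^2\sqrt{n\mu}\big).$$

For example, $\mu\approx n^{1/15}$ and $t=n^{1/5}$ give $\tilde O(n^{13/15})$ words and $\tilde O(n^{14/15})$ time.

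### 5.1 Addresses for an implicit set

We want to assign short addresses to the points of a set that we cannot afford to store. If we can search the cells of a partition, then a cell is a good address for a point that is alone in it. Points in crowded cells are the difficulty.

We handle them by using many partitions. A point that has company in most partitions has many distinct neighbors, so it can be reached in one step from a small stored sample.

**Lemma 7 (addressing).** Let $E$ be a totally ordered set of at most $M\le n^{O(1)}$ points, each described by $O(1)$ words. Suppose we have $r$ partitions of $E$, where $1\le r\le M$. Each has at most $M$ numbered cells, some possibly empty. Assume that two distinct points share a cell in at most $\log n$ of the partitions, and that the following operations are available:

- $\mathrm{first}(q,b)$ returns the least point in cell $b$ of partition $q$, or $\bot$ if the cell is empty.
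- $\mathrm{next}(q,z)$ returns the cyclic successor of $z\in E$ within its cell of partition $q$.

Then, after storing $\tilde O(M/r)$ words, we can evaluate a map

$$\mathrm{dec}:[D]\to E\cup\{\bot\},\qquad D=\tilde O(M),$$

under which every point of $E$ has at least one and at most $O(\log^3n)$ preimages. An evaluation uses one operation and $\tilde O(1)$ further time.

*Proof.* Call a point *solitary* if it is alone in its cell in at least half of the partitions. We use two kinds of addresses.

*Cell addresses.* Choose and store $\lceil C\log n\rceil$ independent uniformly random partitions. For each chosen partition $q$ and each cell $b$, the address $(q,b)$ decodes to $\mathrm{first}(q,b)$.

With high probability, every solitary point is alone in some chosen partition and so has an address. There are $O(M\log n)$ cell addresses, and each point has $O(\log n)$ of them.

*Seed addresses.* Make each point a *seed* independently with probability

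$$\rho=\min\{1,\ C\log^2n/r\},$$

and store the seeds in an array. With high probability there are $\tilde O(M/r)$ seeds. For each seed $z'$ and each of the $r$ partitions $q$, the address $(z',q)$ decodes to $\mathrm{next}(q,z')$, unless this is $z'$ itself, in which case it decodes to $\bot$. There are $\tilde O(M)$ seed addresses.

For $z\in E$, let

$$N(z)=\{z'\ne z:\mathrm{next}(q,z')=z\text{ for some }q\}.$$

Each map $\mathrm{next}(q,\cdot)$ is a permutation, so $|N(z)|\le r$. By a Chernoff bound, with high probability every $N(z)$ contains $O(\log^2n)$ seeds. Each member of $N(z)$ leads to $z$ in at most $\log n$ partitions. Hence $z$ has $O(\log^3n)$ seed addresses.

If $z$ is not solitary, it has a predecessor other than itself in more than $r/2$ partitions. Therefore $|N(z)|>r/(2\log n)$. If $\rho=1$, then $N(z)$ certainly contains a seed. Otherwise it contains none with probability at most $e^{-(C/2)\log n}$. So with high probability every non-solitary point has a seed address.

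Each kind of address is a pair of indices from two integer ranges. Both kinds can therefore be numbered consecutively and unpacked by arithmetic. ∎

### 5.2 Proof of Proposition 6

We use two elementary facts about primes. For real $y\ge1$, the interval $[y,2y]$ contains $\Omega(y/\log(2y))$ primes, and at least one. A nonzero integer of absolute value less than $n$ has at most $\log n$ prime divisors.

The hypothesis is equivalent to $\mu t^4\le n$. In particular, $\mu t\le n$.

**Searching a pair of residue classes.** Given a modulus $N$ and residues $\xi,\eta\in[N]$, we can compute

$$\{d\in[n]: d\equiv\eta \pmod N,\ \text{ and some }x\in W(d)\text{ has }x\equiv\xi\pmod N\} \tag{5}$$

in $\tilde O(1+n/N)$ time. To do so, let $a_u$ indicate whether $\xi+uN\in A$, and let $b_u$ indicate whether $\xi+\eta+uN\in B$, for $u\ge0$. Both sequences vanish for $u>n/N$, and we read them by membership tests. The number of witnesses congruent to $\xi$ for $d=\eta+vN$ is $\sum_u a_ub_{u+v}$. One exact FFT convolution gives all these sums.

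**Step 1: recognizing shifts with many witnesses.** For a prime $p\in[\mu t,2\mu t]$, let

$$Z(d)=\{x\bmod p:x\in W(d)\}.$$

Call $d$ *exceptional* if $|W(d)|\ge4\mu$ but $|Z(d)|<4\mu$.

For each $d$ with $|W(d)|\ge4\mu$, fix $4\mu$ of its witnesses. If $d$ is exceptional, then $p$ divides the difference of two of them. Thus $d$ is exceptional for only $O(\mu^2\log n)$ primes. Averaging over the primes in $[\mu t,2\mu t]$, some $p$ has

$$O\!\left(\frac{n\mu^2\log^2n}{\mu t}\right)=\tilde O(n\mu/t)$$

exceptional shifts. Fix this $p$ and store the exceptional shifts in sorted order.

Apply Lemma 4 to the sets $Z(d)\subseteq[p]$, and store $\Sigma$ and $\theta$. Here $|\Sigma|=\tilde O(t)$. Call $d$ *flagged* if it is exceptional or $|Z(d)\cap\Sigma|>\theta$. Then

$$d\text{ flagged}\ \Rightarrow\ |W(d)|>\mu,\qquad\quad d\text{ unflagged}\ \Rightarrow\ |W(d)|<4\mu. \tag{6}$$

For any $c\in[p]$, we can compute the flags of *all* shifts $d\equiv c\pmod p$ at once. Evaluate (5) with $N=p$ and $\eta=c$ for each $\xi\in\Sigma$, count how often each $d$ appears, and consult the exceptional list. This takes time

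$$\tilde O\big(t(1+n/p)\big)=\tilde O(n/\mu).$$

**Step 2: addressing the remaining witnesses.** For $c\in[p]$, let

$$E_c=\{(x,d): d\in[n],\ d\equiv c\pmod p,\ d\text{ unflagged},\ x\in W(d)\},$$

ordered first by $d$ and then by $x$. By (6),

$$|E_c|\le4\mu\left(\frac{n}{\mu t}+1\right)\le \frac{8n}{t}=:M.$$

Put $Q=\sqrt{n/\mu}\,/\,t$. The hypothesis gives $Q\ge t$. For each prime $q\in[Q,2Q]$, partition $E_c$ according to

$$(x\bmod pq,\ d\bmod pq).$$

Store the list of these primes once, and let $r$ be their number. We check the assumptions of Lemma 7.

- *Number of cells.* Since $d\bmod p$ is fixed, a partition has $pq^2\le8\mu tQ^2=M$ cells.
- *Number of partitions.* We have $1\le r\le2Q\le M$ and $r=\Omega(t/\log n)$.
- *Shared cells.* Two distinct points differ in some coordinate by a nonzero integer of absolute value less than $n$. If they share a cell for $q$, then $q$ divides this integer. So they share a cell for at most $\log n$ primes.

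It remains to implement the two operations, assuming that the flags of class $c$ are known. Note that $pq\ge\mu tQ=\sqrt{n\mu}$.

For a given cell, evaluate (5) with $N=pq$ and discard the flagged shifts. This takes $\tilde O(\sqrt{n/\mu})$ time and gives exactly the values of $d$ that occur in the cell. For any one such $d$, we can list its points in the cell by testing the $O(\sqrt{n/\mu})$ candidates for $x$.

For $\mathrm{first}$, we do this for the least $d$. For $\mathrm{next}$, we do it for the current $d$ and, if necessary, for the cyclically next one. Both operations therefore take $\tilde O(\sqrt{n/\mu})$ time.

Lemma 7 now gives maps $\mathrm{dec}_c:[D]\to E_c\cup\{\bot\}$, padded to a common domain size $D=\tilde O(n/t)$. Each uses $\tilde O(M/r)=\tilde O(n/t^2)$ words.

**Step 3: inversion.** Define $f_c:[D]\to[n]\cup\{\bot\}$ by letting $f_c(a)$ be the $d$-coordinate of $\mathrm{dec}_c(a)$, or $\bot$ if $\mathrm{dec}_c(a)=\bot$. By (6) and Lemma 7, each shift has at most $\lambda=\tilde O(\mu)$ preimages.

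Apply Lemma 5 to the functions $f_c$ with $s=n/t^2\ge1$, bounding the number of non-$\bot$ points by $D$. The number of evaluations per inversion is

$$\tilde O(1+\lambda D^2/s^2)=\tilde O(\mu t^2).$$

**Queries.** Given $d$, put $c=d\bmod p$ and compute all flags of class $c$. If $d$ is flagged, declare $|W(d)|>\mu$, which is correct by (6).

Otherwise list $f_c^{-1}(d)$, decode these addresses, and remove duplicates. Every point of $E_c$ has an address, so this gives exactly $W(d)$. The time is

$$\tilde O\big(n/\mu+\mu t^2\sqrt{n/\mu}\big)=\tilde O\big(n/\mu+t^2\sqrt{n\mu}\big).$$

**Space.** There are $p\le2\mu t$ classes. Each uses $\tilde O(n/t^2)$ words for addressing and inversion, for a total of $\tilde O(n\mu/t)$. The exceptional list has the same bound. The sample $\Sigma$, the list of primes and the shared words of Lemma 5 take $\tilde O(t+Q+\mu t^2)$ words. This is also $\tilde O(n\mu/t)$, because $t^3\le n$. ∎

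## 6. Proof of Theorem 1

Let $2/3\le\delta\le14/15$, and put

$$t=n^{3\delta/4-1/2}\in[1,n^{1/5}],\qquad \mu_0=\lceil n^{1-\delta}\rceil.$$

The *levels* are $\mu=\mu_0,2\mu_0,4\mu_0,\ldots$. For each level, define

$$T_\mu=t^2\sqrt{n\mu}=n^{(3\delta-1)/2}\sqrt\mu,\qquad m_\mu=T_\mu\log^\kappa n,$$

where $\kappa$ is a positive constant chosen below. We have $T_{\mu_0}=\Theta(n^\delta)$, and $n/\mu\le n^\delta\le T_\mu$ at every level.

**The index.** Store the $O(n)$-word structures of Section 2. They provide membership tests for all the sets $A_{I,g}$.

For every level $\mu$, scale $g$, and pair of canonical intervals $I,J$ that are both longer than $m_\mu$, store the structure of Proposition 6 for $A_{I,g}$ and $A_{J,g}$, with parameters $\mu$ and $t$. Such intervals exist only when $m_\mu<n$. In that case $T_\mu\le n$, which is the hypothesis of the proposition. Only $O(\log n)$ levels store anything.

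**Space.** Fewer than $2n/m_\mu$ canonical intervals are longer than $m_\mu$. So one level uses

$$O\big((n/m_\mu)^2\log n\big)\cdot\tilde O(n\mu/t)=\frac{\tilde O(n^2/t^5)}{\log^{2\kappa}n}$$

words, including a directory of its structures. The logarithmic factor hidden in the numerator does not depend on $\kappa$. For a large enough constant $\kappa$, all levels together use $O(n^2/t^5)$ words.

Since $t\le n^{1/5}$, this bound also covers the $O(n)$ words of Section 2. The total space is

$$O(n^2/t^5)=O\big(n^{(18-15\delta)/4}\big).$$

**Queries.** To answer an elementary query $(I,J,g,d)$, go through the levels in increasing order.

1. If $\min\{|I|,|J|\}\le m_\mu$, answer by scanning and stop.
2. Otherwise query the stored structure. If it lists the witnesses, stop. If it declares that there are more than $\mu$, continue to the next level.

Level $\mu$ costs $\tilde O(T_\mu)$ time, and the procedure stops at the latest when $m_\mu\ge n$. If there are $w$ witnesses, the last level used has either $\mu=\mu_0$ or $\mu<2w$. The total time is therefore

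$$\tilde O\big(n^\delta+n^{(3\delta-1)/2}\sqrt w\big).$$

For an existence query the first level suffices, since it either lists the witnesses or certifies that one exists.

Lemma 3 now gives the general statement. Taking $\delta=14/15$ gives $t=n^{1/5}$, space $O(n)$, and query time

$$\tilde O\big(|P_1|+|P_2|+n^{14/15}+n^{9/10}\sqrt{\mathrm{occ}}+\mathrm{occ}\big).\qquad∎$$
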